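\documentclass[paper=letter,abstracton,11pt]{scrartcl}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\norm}[1]{\left\|#1\right\|_1}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{A Short Proof of the Tight Lower Bound for Greedy Routing in Small-World Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Kleinberg's small world model, the nodes of a $D$-dimensional grid receive random long range contacts, and a message is always forwarded to the contact nearest to its target. Dietzfelbinger and Woelfel proved that for $D\ge2$ and every uniform and isotropic distribution of the contacts, routing over Manhattan distance $d$ takes $\Omega(\log^2 d)$ steps in expectation. They analyze a budget game by induction and then simulate routing by that game.

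We give a direct and elementary proof that fits in about a page. It singles out a large set of \emph{slow levels}, on which a step makes little expected progress no matter where it starts. With $k$ contacts per node the argument gives the lower bound $(\ln d)^2/(24k)$ in every dimension $D\ge2$. Thus it also covers super-constant $k$, which the original proof left open. Separately, we give a short proof of the lower bound for the budget game itself.
\end{abstract}

\section{Introduction}\label{sect:intro}

Kleinberg's \emph{small world model}~\cite{Kle} starts from the grid $\{0,\dots,n-1\}^D$ with the Manhattan distance $\norm{u-v}$. Besides the edges to its grid neighbors, each node has a directed edge to a random \emph{long range contact}. The law of this contact is called the \emph{augmenting distribution}. In \emph{greedy routing}, the holder of a message sends it along an edge whose endpoint is nearest to the target. If $u$ picks $v$ with probability proportional to $\norm{u-v}^{-D}$, greedy routes have expected length $O(\log^2 n)$, whereas all other exponents lead to routes of polynomial length. The model builds on that of Watts and Strogatz~\cite{WS}. Its purpose is to explain how the participants in Milgram's experiment~\cite{Mil} could find short chains of acquaintances.

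Can a distribution other than a power law do better? The natural class to consider is that of the \emph{uniform and isotropic} distributions, in which the probability of an edge from $u$ to $v$ is determined by $\norm{u-v}$.

The question was first answered in dimension one. Aspnes, Diamadi, and Shah~\cite{ADS} and Giakkoupis and Hadzilacos~\cite{GH} obtained nearly tight lower bounds. Dietzfelbinger, Rowe, Wegener, and Woelfel~\cite{DRWW} proved a bound of $\Omega(\log^2 n)$ for the closely related process of blind search on the line. For rings with $k=O(\log n)$ contacts per node and a random source and target, Dietzfelbinger and Woelfel~\cite{DW09} proved the tight bound $\Omega((\log^2 n)/k)$.

In higher dimensions, Martel and Nguyen~\cite{MN} showed that Kleinberg's analysis of his own distribution is tight. The general case was settled by Dietzfelbinger and Woelfel~\cite[Theorem~6]{DW13}: for $D\ge2$, every uniform and isotropic distribution leads to an expected routing time of $\Omega(\log^2\norm{s-t})$ from any source $s$ to any target $t$ in $\IZ^D$. We know of no other proof of this theorem.

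\subsection{Results}

We give a much simpler proof of the theorem of Dietzfelbinger and Woelfel. It handles any number $k\ge1$ of long range contacts per node without extra work, and shows that the expected routing time is at least
\[
  \frac{\ln^2\norm{s-t}}{24k}
\]
(Theorem~\ref{thm:routing}). The case $k=1$ is their theorem. The bound for super-constant $k$ answers a question from the conclusion of~\cite{DW13}, and for $k=O(\log n)$ it matches the upper bound stated there. We also recover their extensions to finite grids, to tori, and to larger local neighborhoods.

The other main result of~\cite{DW13} is the lower bound for the budget game. We do not need it for routing, but we reprove it in a few lines (Theorem~\ref{thm:budget}).

\subsection{The Lower Bound Technique}

The proof in~\cite{DW13} has three substantial parts. An induction over the states of the budget game gives a lower bound for that game. An amortized analysis shows that routing can be simulated with a constant budget. Finally, a lemma comparing the intersections of a sphere with two concentric balls shows that the simulation makes only legal bets; it is proved by four planar cases and an induction on $D$. Our proof has no game, budget, or induction, and it needs only a weaker geometric fact, which follows by forgetting one coordinate.

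Call the positive integers \emph{levels}, and give level $x$ the \emph{weight} $1/x$. A step from distance $d$ to distance $d'$ \emph{crosses} the levels $x$ with $d'<x\le d$. A route that starts at distance $d_0$ must cross a total weight of about $\ln d_0$. One distribution cannot favor all scales at once, so at most scales the expected weight crossed by a step is $O(1/\ln d_0)$. This suggests the theorem, but there is a known obstacle~\cite[Section~3.1]{DRWW}: the message might jump from a favored scale over many of the others.

We remove the obstacle by bounding a different quantity. To each level $y$ we attach a \emph{speed limit} $\sigma(y)$. It bounds the expected weight crossed \emph{at or below $y$} by a step that starts \emph{anywhere at or above $y$}. A level is slow if its speed limit is small. Then the speed limit of the highest slow level still to be crossed controls the progress on all remaining slow levels together, so long jumps need no separate treatment.

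Several ingredients come from earlier work. Logarithmic progress, with a speed assigned to each scale, is used in~\cite{ADS}. The closest argument is that of~\cite{DRWW}. It smooths the distribution of the step length $r$ with the two-sided kernel $\sqrt{\min\{r,y\}/\max\{r,y\}}$, and uses that the smoothed values have a bounded sum over all scales. Our $\sigma$ is such a smoothing, without the square root. In~\cite{DRWW} the reciprocals of the smoothed values define a potential function, and estimating its drift is the main work. Here $\sigma$ is only compared with a threshold, after which the drift bound is immediate. Passing from drift to time is the standard additive drift argument. That a contact is unlikely to land very near the target is also the geometric reason behind the proof in~\cite{DW13}. Our contributions are the speed limit condition, its use on slow levels, and the short proof of the geometric estimate.

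Section~\ref{sect:limits} treats speed limits in general, and Section~\ref{sect:routing} applies them to routing. Section~\ref{sect:budget}, on the budget game, can be read independently. We write $H_d=\sum_{x=1}^d 1/x$, so that $H_d>\ln d$ for $d\ge1$.

\section{Processes with Speed Limits}\label{sect:limits}

Fix $d_0\ge1$, and let $d_0=X_0>X_1>\dots>X_T=0$ be a random sequence of integers. Step $j$ is the move from $X_j$ to $X_{j+1}$.

\begin{lemma}[Main Lemma]\label{lem:main}
Suppose that the numbers $\sigma(1),\dots,\sigma(d_0)\ge0$ and $C>0$ have the following properties.
\begin{itemize}
\item[\upshape(S1)] Whenever $1\le y\le X_j$,
\[
  \sum_{x=1}^{y}\frac{\Pr(X_{j+1}<x\mid X_0,\dots,X_j)}{x}\le\sigma(y).
\]
\item[\upshape(S2)] $\sum_{y=1}^{d_0}\sigma(y)/y\le C$.
\end{itemize}
Then $\E[T]\ge H_{d_0}^2/(4C)$.
\end{lemma}

\begin{proof}
Let $\varepsilon=2C/H_{d_0}$, and call a level $y\le d_0$ \emph{slow} if $\sigma(y)\le\varepsilon$. By (S2), the other levels up to $d_0$ have total weight at most $C/\varepsilon=H_{d_0}/2$. So the slow levels have total weight at least $H_{d_0}/2$.

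Condition on $X_0,\dots,X_j$ with $X_j>0$. The expected weight of the slow levels crossed in step $j$ is at most $\varepsilon$. Indeed, if no level up to $X_j$ is slow, this weight is zero. Otherwise apply (S1) to the largest slow level $y\le X_j$.

Every slow level is crossed in some step. Hence
\[
  \frac{H_{d_0}}{2}\le\sum_{j=0}^{d_0-1}\varepsilon\cdot\Pr(T>j)=\varepsilon\cdot\E[T].\qedhere
\]
\end{proof}

\section{Application to Greedy Routing}\label{sect:routing}

\subsection{The model and the main theorem}

Let $D\ge2$ and $k\ge1$, and let $\lambda$ be any probability distribution on the nonnegative integers. A long range contact of a node $u\in\IZ^D$ is obtained by drawing a length $r$ from $\lambda$ and then a uniformly random point of the sphere
\[
  S_{u,r}=\{v\in\IZ^D:\norm{v-u}=r\}.
\]
Every node has edges to its grid neighbors and to $k$ such contacts. Different nodes choose their contacts independently; the $k$ contacts of one node may depend on each other. By translation invariance we take the origin as the target. Greedy routing then always follows an edge whose endpoint has the smallest norm. As in~\cite{DW13}, ties may be broken in any way that does not look ahead at the contacts of unvisited nodes.

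\begin{theorem}\label{thm:routing}
For every $\lambda$ and every source $s\in\IZ^D$ with $\norm{s}=d_0\ge1$, the expected greedy routing time from $s$ to the origin is at least
\[
  \frac{H_{d_0}^2}{24k}>\frac{\ln^2 d_0}{24k}.
\]
\end{theorem}

\begin{remark}\label{rem:finite}
The same bound holds on the torus of side length $n$ if $d_0\le n/4$. With $48$ in place of $24$, it holds on the finite grid if the target has distance at least $2d_0$ from the border. Joining all nodes within a constant distance $p$ by local edges changes only the constant factor. We verify these statements in Section~\ref{subsect:finite}.
\end{remark}

We use one geometric fact, which is proved in Section~\ref{subsect:geometry}.

\begin{lemma}\label{lem:geometry}
Let $u\in\IZ^D$, let $r,x\ge1$ be integers, and let $v$ be uniformly distributed on $S_{u,r}$. Then $\Pr(\norm{v}<x)\le x/r$.
\end{lemma}

\subsection{Routing obeys a speed limit}\label{subsect:proof}

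\begin{proof}[Proof of Theorem~\ref{thm:routing}]
Let $X_j$ be the norm of the node reached after $j$ steps. Every node except the origin has a grid neighbor of smaller norm, so $X_j$ decreases strictly until it reaches $0$. It suffices to check the conditions of Lemma~\ref{lem:main} for $C=6k$ and
\begin{equation}\label{eq:sigma}
  \sigma(y)=\frac1y+2k\sum_{r\ge1}\lambda(r)\,\frac{\min\{r,y\}}{\max\{r,y\}}.
\end{equation}

\emph{Condition} (S1). Condition on the whole route up to the current node $u$; the bound given only $X_0,\dots,X_j$ then follows by averaging. Since $u$ has not been visited before, its contacts still have their original distribution. Let $1\le y\le\norm{u}$. We bound the expected weight that each edge out of $u$ crosses among the levels $1,\dots,y$.

The grid edges cross only level $\norm{u}$, so together they contribute at most $1/y$. A contact of length $0$ contributes nothing. Now consider a contact $v$, and condition on its length $r\ge1$. By the triangle inequality $\norm{v}\ge y-r$. So among $1,\dots,y$, the edge to $v$ can cross only the $\min\{r,y\}$ levels $x$ with $x+r>y$. For each of them, Lemma~\ref{lem:geometry} gives
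\[
  \frac{\Pr(\norm{v}<x)}{x}\le\min\Bigl\{\frac1x,\frac1r\Bigr\}\le\frac{2}{x+r}\le\frac{2}{\max\{r,y\}}.
\]
Thus $v$ contributes at most $2\min\{r,y\}/\max\{r,y\}$. Averaging over $r$ and taking a union bound over the edges out of $u$ yields (S1).

\emph{Condition} (S2). For every $r\ge1$,
\[
  \sum_{y\ge1}\frac1y\cdot\frac{\min\{r,y\}}{\max\{r,y\}}
  =\sum_{y=1}^{r}\frac1r+\sum_{y>r}\frac{r}{y^2}\le2.
\]
Therefore $\sum_{y\ge1}\sigma(y)/y\le\sum_{y\ge1}y^{-2}+4k\le2+4k\le6k$.
\end{proof}

\subsection{A counting lemma}\label{subsect:geometry}

\begin{proof}[Proof of Lemma~\ref{lem:geometry}]
We may assume $x\le r$. Let $a_i$ be the number of points of norm $i$ in $\IZ^{D-1}$, and let $b(m)=a_0+\dots+a_{m-1}$. Since $D-1\ge1$, we can move the first coordinate of a point one unit away from zero, sending $0$ to $1$. This map is injective, so $a_i\le a_{i+1}$. Hence the average $b(m)/m$ is nondecreasing in $m$, and $b(x)/b(r)\le x/r$.

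For $z\in\IZ^D$ let $z'\in\IZ^{D-1}$ be $z$ without its last coordinate. Each $z'\in\IZ^{D-1}$ extends to at most two points $z\in S_{u,r}$, and to exactly two if $\norm{z'-u'}<r$. So $S_{u,r}$ has at least $2b(r)$ points, and at most $2b(x)$ of them satisfy $\norm{z'}<x$. It follows that
\[
  \Pr(\norm{v}<x)\le\Pr(\norm{v'}<x)\le\frac{b(x)}{b(r)}\le\frac xr.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:routing}.

\subsection{Other base graphs}\label{subsect:finite}

We prove Remark~\ref{rem:finite}, with coordinates centered at the target. An edge from a node $u$ of the route to a contact $v$ matters in (S1) only if $\norm{v}<\norm{u}\le d_0$. Such an edge has length $r<2d_0$.

On the torus with $d_0\le n/4$ we have $r<n/2$. So $r$ is also the torus distance from $u$ to $v$, and a torus sphere of radius $r$ has as many points as $S_{u,r}$. Every edge that matters therefore has the same probability as in $\IZ^D$.

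On the finite grid, a contact of length $r$ is uniform on the part of $S_{u,r}$ inside the grid. We show that this part is at least half of $S_{u,r}$. The grid contains all integer points of $[-2d_0,2d_0]^D$. So if $u+w\in S_{u,r}$ lies outside the grid, then $|u_i+w_i|>2d_0$ for some $i$. Since $\norm{u}\le d_0$ and $\norm{w}<2d_0$, the numbers $u_i$ and $w_i$ have the same sign, and $i$ is the only index with $|w_i|>d_0$. Negating $w_i$ thus maps the points of $S_{u,r}$ outside the grid injectively to points of $S_{u,r}$ inside it. Hence the probability of each edge that matters at most doubles, and the proof applies with $2k$ in place of $k$.

Finally, let local edges have length up to $p$. If such an edge starts at norm at least $y$ and crosses a level $x\le y$, then $y\le x+p-1\le px$. There are at most $p$ such levels, each of weight at most $p/y$. So it suffices to replace $1/y$ by $p^2/y$ in~\eqref{eq:sigma}, which increases $C$ by at most $2p^2$.

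\section{The Budget Game}\label{sect:budget}

We recall the game from~\cite{DW13}. A state consists of a distance $d$ and a budget $B$, initially $d_0\ge1$ and $B_0\ge0$. While $d>0$, the player chooses a probability distribution $\beta$ on $\{1,\dots,d\}$, called a \emph{bet}. With $d^*=\lceil d/2\rceil$, the bet must satisfy
\begin{itemize}
\item[(B1)] $\beta([2,d])\le B$;
\item[(B2)] $\beta([d-x+1,d])\le(2x/d^*)\cdot\beta((d/2,d])$ for $1\le x\le d^*$.
\end{itemize}
A step size $i$ is drawn from $\beta$. If $i\ge2$, the budget decreases by $(i/d)^{3/2}\beta((i/2,d])$. Then the distance becomes $d-i$.

\begin{theorem}\label{thm:budget}
Under every strategy, the number $T$ of rounds satisfies
\[
  \E[T]\ge\frac{H_{d_0}^2}{96(B_0+3)}.
\]
\end{theorem}

For $B_0\ge1$ this is the bound $\Omega((\log^2 d_0)/B_0)$ of~\cite[Theorem~1]{DW13}. It follows from an estimate for a single round, which says that the price of progress is at least quadratic. The Cauchy--Schwarz step in its proof is a continuous form of~\cite[Claim~5]{DW13}.

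\begin{lemma}\label{lem:round}
For a bet at distance $d$, let $g$ be the expected weight of the levels crossed, and let $\ell$ be the expected budget loss. Then $g^2\le96(\ell+d^{-3/2})$.
\end{lemma}

\begin{proof}
Draw $i$ from $\beta$, and let $\delta=i/d$. Level $x$ is crossed with probability $\beta([d-x+1,d])$. So by (B2) the levels $x\le d^*$ contribute at most $2\Pr(\delta>1/2)\le4\E[\delta]$ to $g$. Each other level has weight at most $2/d$, and at most $i$ of them are crossed. Hence $g\le6\E[\delta]$.

The quantity $(i/d)^{3/2}\beta([i,d])$ is at most the budget loss if $i\ge2$, and it equals $d^{-3/2}$ if $i=1$. So if $\delta'$ is an independent copy of $\delta$, then
\[
  \ell+d^{-3/2}
  \ge\E\bigl[\delta^{3/2}\,\mathbf{1}_{\{\delta\le\delta'\}}\bigr]
  \ge\frac12\,\E\bigl[\min\{\delta,\delta'\}^{3/2}\bigr]
  =\frac34\int_0^1\sqrt z\,\Pr(\delta>z)^2\,dz.
\]
By the Cauchy--Schwarz inequality and $\int_0^1 z^{-1/2}\,dz=2$,
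\[
  \E[\delta]^2=\Bigl(\int_0^1\Pr(\delta>z)\,dz\Bigr)^2
  \le2\int_0^1\sqrt z\,\Pr(\delta>z)^2\,dz
  \le\frac83\,(\ell+d^{-3/2}).
\]
Together with $g\le6\E[\delta]$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:budget}]
Let $g_j$ and $\ell_j$ be the values of $g$ and $\ell$ for the bet made in round $j$. Every level up to $d_0$ is crossed exactly once, so $\E\bigl[\sum_{j<T}g_j\bigr]=H_{d_0}$. No loss exceeds $\beta([2,d])$, so by (B1) the budget never becomes negative, and $\E\bigl[\sum_{j<T}\ell_j\bigr]\le B_0$. No distance occurs twice, and $\sum_{d\ge1}d^{-3/2}\le3$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:round} now give
\[
  H_{d_0}^2\le\E[T]\cdot\E\Bigl[\sum_{j<T}g_j^2\Bigr]\le\E[T]\cdot96(B_0+3).\qedhere
\]
\end{proof}

\section{Conclusion}

The lower bound for greedy routing in dimension $D\ge2$ has a short explanation. For every length distribution, the slow levels carry at least half of the total weight $H_{d_0}$, and no step crosses more than $12k/H_{d_0}$ of their weight in expectation.

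Isotropy and the assumption $D\ge2$ enter only through Lemma~\ref{lem:geometry}. Theorem~\ref{thm:routing} therefore holds for every way of choosing a contact of a given length that satisfies the conclusion of that lemma. For $D=1$ the lemma is false, and so is the theorem, since a contact of length $\norm{s}$ leads from $s$ to the target with probability $1/2$. We have not addressed the greedy diameter for general non-isotropic distributions.

\end{document}
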